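\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Centralizers and almost fixed points]{Centralizers and almost fixed points in the curve complex: a uniform bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of the mapping class group of a surface, and consider the curves whose $H$-orbit has diameter at most $R$ in the curve complex. We prove that if this set has diameter greater than $R+K$, then $H$ is finite and its centralizer contains a non-abelian free group of pseudo-Anosov elements. The constant $K$ is the same for all surfaces, and the threshold is optimal up to the value of $K$. We also show that almost fixed points are uniformly close to invariant multicurves whenever these exist.
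\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of genus $g$ with $p$ punctures, where $3g+p\ge4$. Write $\Mod(S)$ for its mapping class group and $(C(S),d)$ for its curve graph. Fix a hyperbolicity constant $\delta$ that is valid for all curve graphs, and put
\[ K=48\delta+1612. \]
(Section 2 contains the definitions.) For a subgroup $H$ of $\Mod(S)$ and $R\ge0$, the set of \emph{almost fixed points} is
\[ C_H^R=\{\alpha\in C(S):\diam(H\cdot\alpha)\le R\}. \]

\begin{mainthm}
Let $H$ be any subgroup of $\Mod(S)$ and let $R\ge0$. If $\diam(C_H^R)>R+K$, then $H$ is finite, and its centralizer contains a free group of rank two whose non-trivial elements are pseudo-Anosov.
\end{mainthm}

Liang \cite{Li} proved that, for finite $H$ and $R=6\delta$, the centralizer is infinite once $\diam(C_H^R)$ reaches a constant $D$ that depends on the topological type of $S$. The main new point here is that the threshold does not depend on $S$. It is also optimal for every $R$, up to the additive constant.

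\begin{corollary}\label{c:sharp}
Let $H$ be a finite subgroup of $\Mod(S)$. If its centralizer is infinite, then $C_H^R$ is unbounded for all $R\ge1$. If its centralizer is finite, then
\[ R-1\le\diam(C_H^R)\le R+K \]
for every integer $R$ with $C_H^R\neq\emptyset$. The second case occurs on every closed surface of genus at least two.
\end{corollary}

These statements come from a formula for the diameter of an orbit. Let $\Fix(H)$ be the set of curves that belong to an $H$-invariant multicurve.

\begin{theorem}\label{t:formula}
Let $H\le\Mod(S)$ have bounded orbits in $C(S)$. There is a non-empty set $F_H$ of curves such that, for every curve $\alpha$,
\[ \bigl|\diam(H\cdot\alpha)-2\,d(\alpha,F_H)\bigr|\le K. \]
If $\Fix(H)\ne\emptyset$, then $F_H=\Fix(H)$. Otherwise $F_H$ is a single curve.
\end{theorem}

The closest earlier result is due to Tang \cite{Ta}. Let $H$ be the deck group of a finite regular cover, so that $\Fix(H)$ consists of the lifts of curves from the base. This set is quasiconvex by work of Rafi and Schleimer \cite{RS}. Tang showed that the circumcenters of an orbit $H\cdot\alpha$ are close to the nearest point projections of $\alpha$ to $\Fix(H)$. For deck groups this gives Theorem \ref{t:formula} with a constant that depends on the surface and on the degree. Effective versions of these two results, with the same dependence, were obtained in \cite{APT} and \cite{ALLM}. Tao \cite{Tao} and Durham \cite{Du} proved that almost fixed points are close to fixed points in the settings of markings and of Teichm\"uller space, again with constants depending on $S$. For the curve graph, Theorem \ref{t:formula} removes the dependence, and it allows branched covers.

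\begin{corollary}\label{c:tang}
Let $H$ be finite with $\Fix(H)\neq\emptyset$. Then $\Fix(H)$ is $K$-quasiconvex. For every curve $\alpha$, each circumcenter of $H\cdot\alpha$ is within $2K$ of each point of $\Fix(H)$ nearest to $\alpha$.
\end{corollary}

Liang's motivation was the study of limiting actions on $\mathbb R$-trees. With a universal constant, the surfaces may vary along the sequence; see Corollary \ref{c:tree}.

The proof for finite groups does not use hierarchies. We cut a curve $\alpha$ into arcs along an $H$-invariant family of geodesic segments. The key lemma says that an arc which $\alpha$ repeats often also appears in every nearby curve, unless $\alpha$ is close to a curve made of few arcs. If these repeated arcs appear in all translates of $\alpha$, they form an invariant embedded graph, which descends to $S/H$. By shrinking the segments we find a scale at which the two alternatives meet. All intersection numbers that arise are polynomial in $|\chi(S)|$, and such numbers give bounded distance by an estimate of Aougab \cite{Ao} and Bowditch \cite{Bo2}.

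Several ideas are borrowed. The surgered curves are variants of the bicorns of Przytycki and Sisto \cite{PS}, which go back to \cite{HPW}. The key lemma is modelled on the Lipschitz property of subsurface projection \cite{MM2}. Showing that a feature shared by a whole orbit must be disjoint from its translates is in the spirit of an argument of Tao used in \cite{Li}.

Section 2 collects definitions and basic estimates, and Section 3 proves the key lemma. Section 4 treats finite groups. Section 5 completes the proofs of the Main Theorem, Theorem \ref{t:formula} and Corollary \ref{c:sharp}. Section 6 contains the applications.

\section{$\Mod(S)$: basic definitions}

The group $\Mod(S)$ consists of the isotopy classes of orientation-preserving homeomorphisms of $S$. A \emph{curve} is an isotopy class of simple closed curves bounding neither a disc nor a once-punctured disc. A \emph{multicurve} is a non-empty set of pairwise disjoint curves. We write $i(\alpha,\beta)$ for the geometric intersection number.

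The vertices of $C(S)$ are the curves, and by a point of $C(S)$ we mean a vertex. If $3g+p\ge5$, distinct disjoint curves are joined by an edge of length one. If $3g+p=4$, then $C(S)$ is the Farey graph.

\begin{theorem}[\cite{MM1}; uniformity by \cite{Ao,Bo2,CRS,HPW}]
The graph $C(S)$ is connected, and pseudo-Anosov elements act on it with unbounded orbits. There is $\delta\ge0$, independent of $S$, such that for all curves $x,y,z,w$,
\begin{equation}\label{e:four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta.
\end{equation}
\end{theorem}

The next lemma is the usual construction of a quasi-center.

\begin{lemma}\label{l:center}
If $\diam(H\cdot\alpha)=r<\infty$, there is a curve $z$ with $d(\alpha,z)\le r/2$ and $\diam(H\cdot z)\le4\delta+1$.
\end{lemma}

\begin{proof}
Choose $y\in H\cdot\alpha$ with $d(\alpha,y)=r$, and let $z$ be the vertex at distance $\lfloor r/2\rfloor$ from $\alpha$ on a geodesic to $y$. For $w\in H\cdot\alpha$, inequality \eqref{e:four} gives $d(z,w)\le\lceil r/2\rceil+2\delta$. The same bound holds with $hz$ in place of $z$, for any $h\in H$. Applying \eqref{e:four} to $\alpha,y,z,hz$ gives $r+d(z,hz)\le2\lceil r/2\rceil+4\delta$.
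\end{proof}

\begin{convention}
From here to the end of Section 4 we assume $3g+p\ge5$ and put $n=|\chi(S)|\ge2$. The surface has a complete hyperbolic metric of finite area, and curves are represented by geodesics unless we say otherwise. A \emph{segment} is a compact embedded geodesic arc. When finitely many disjoint segments are collapsed to points, we identify the quotient with $S$ by a homeomorphism homotopic to the quotient map.
\end{convention}

We use three facts about intersection numbers.
\begin{enumerate}
\item[(I1)] $d(\alpha,\beta)\le i(\alpha,\beta)+1$; see \cite{Bo1}.
\item[(I2)] If $i(\alpha,\beta)<n$, then $d(\alpha,\beta)\le2$. Indeed, if $\alpha$ and $\beta$ fill $S$, their union is a $4$-valent graph whose complement consists of discs and once-punctured discs, so $\chi(S)\ge-i(\alpha,\beta)$.
\item[(I3)] If $\alpha,\beta$ are homotopic to closed edge paths of lengths $a,b$ in a graph embedded in $S$, then $i(\alpha,\beta)\le ab$. To see this, draw the paths as parallel strands along the edges and as straight chords in discs around the vertices.
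\end{enumerate}

\begin{lemma}\label{l:three}
Let $I$ be a segment and let $\sigma$ be a subarc of a curve. Suppose that $\sigma$ meets $I$ transversally in exactly three points, two of which are the endpoints of $\sigma$. The third point divides $\sigma$ into $\sigma_1$ and $\sigma_2$. Then there is a curve $c(\sigma,I)$ with an embedded representative which, outside a small disc around $I$, consists of one or both of $\sigma_1,\sigma_2$.
\end{lemma}

\begin{proof}
Collapse $I$ to a base point. Then $\sigma_1,\sigma_2$ become simple loops that meet only there. Let $g_1,g_2\in\pi_1(S)$ be their classes. Take a lift $\widetilde I\subset\mathbb H^2$, and let $\ell_0,\ell_1,\ell_2$ be the lifts of the curve through the three points of $\widetilde I$, numbered along $\sigma$. These lines are distinct and disjoint, and $\ell_0=g_1\ell_1$, $\ell_1=g_2\ell_2$. In particular $g_1,g_2\ne1$.

Since $\widetilde I$ crosses all three lines, one of them separates the other two. This is impossible for disjoint lifts of a closed geodesic in one orbit of a parabolic group, because in the upper half-plane they are semicircles of equal radius. So $g_1,g_2$ do not lie in a common peripheral subgroup.

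If one of the loops is non-peripheral, take it as $c(\sigma,I)$. Otherwise they bound once-punctured discs $D_1,D_2$. Neither loop lies in the other's disc, by the previous paragraph, so the discs have disjoint interiors. Take the boundary of a neighborhood of $D_1\cup D_2$. It bounds a twice-punctured disc, and it is a curve because $S$ is not a sphere with at most three punctures.
\end{proof}

The following is a form of the estimate of Aougab and Bowditch. We include a proof in order to have a constant that is valid for all $n$.

\begin{lemma}\label{l:poly}
If $i(\alpha,\beta)\le(200n)^4$, then $d(\alpha,\beta)\le400$.
\end{lemma}

\begin{proof}
Put $m=\max\{4,\lfloor(n-1)/2\rfloor\}$. By (I1) and (I2), curves that meet at most $2m$ times are at distance at most $9$.

Suppose $j=i(\alpha,\beta)>2m$. Cover the intersection points by $m$ disjoint subarcs of $\beta$, each containing at most $\lceil j/m\rceil$ of them. Among $2m+1$ intersection points that are consecutive along $\alpha$, three lie on one of these subarcs, say $I$. Lemma \ref{l:three} gives a curve $c$ that is homotopic to a concatenation of at most $2m$ arcs of $\alpha\setminus\beta$ with paths in $\beta$. Each path in $\beta$ can be pushed off so as to cross $\beta$ at most once, so $i(c,\beta)\le2m$. The curve $c$ uses at most two subsegments of $I$, and each consists of at most $j/m$ arcs of $\beta\setminus\alpha$. So in the same way $i(c,\alpha)\le2j/m$.

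By induction on $t\ge1$, it follows that $i(\alpha,\beta)\le(m/2)^t$ implies $d(\alpha,\beta)\le9t$. Now $n\le2m+2\le5(m/2)$ and $m/2\ge2$, so $200n\le(m/2)^{11}$. Take $t=44$.
\end{proof}

\section{The key lemma}

Let $\Gamma\subset S$ be a finite union of disjoint segments, and let $\alpha$ be a curve. We call the components of $\alpha\cap\Gamma$ the \emph{crossings} of $\alpha$. Each is a point, or a whole component of $\Gamma$ contained in $\alpha$. If there are crossings, we call the components of $\alpha\setminus\Gamma$ the \emph{arcs} of $\alpha$. The \emph{type} of an arc is its proper homotopy class in $S\setminus\Gamma$.

A line in $\mathbb H^2$ meets a segment in a connected set. So a lift of an arc joins two different components of the preimage $\widetilde\Gamma$ of $\Gamma$. In particular, arcs are essential in $S\setminus\Gamma$.

\begin{lemma}\label{l:band}
Let $\gamma,\gamma'$ be disjoint or equal curves, and let $a$ be an oriented type that starts on the component $J$ of $\Gamma$. Let $X\subset J$ be the set of initial points of those arcs of $\gamma$ and $\gamma'$ that have type $a$ when suitably oriented. Distinct arcs have distinct initial points. If $|X|\ge2$, then $\gamma\cup\gamma'$ meets the convex hull of $X$ in $J$ transversally, and exactly in $X$.
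\end{lemma}

\begin{proof}
Fix a lift $\widetilde J$ of $J$, and lift the arcs of type $a$ so that they start on $\widetilde J$. They all end on the same component $\widetilde J'$ of $\widetilde\Gamma$. A line contains at most one arc from $\widetilde J$ to $\widetilde J'$, so two distinct arcs lie on disjoint lines $\ell,\ell'$. Hence their initial points $x,x'$ are distinct, and both lines are transverse to $\widetilde J$ and $\widetilde J'$.

Let $Q$ be the quadrilateral bounded by $\ell,\ell',\widetilde J,\widetilde J'$. No other component of $\widetilde\Gamma$ meets $\partial Q$, and none lies inside $Q$, because the two arcs are homotopic in the complement of $\widetilde\Gamma$. A lift of $\gamma$ or $\gamma'$ through a point of $\widetilde J$ strictly between $x$ and $x'$ is disjoint from $\ell$ and $\ell'$. So it enters $Q$ and leaves through $\widetilde J'$. Its part in $Q$ is an arc of type $a$.
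\end{proof}

Put
\[ N=22000\,n^2. \]
Fix $\alpha$, and let $U$ be a regular neighborhood of $\Gamma$ so thin that $\alpha\cap U$ has one component for each crossing. We say that a curve is \emph{$\Gamma$-short} if it has an embedded representative whose part outside $U$ consists of at most $N$ components of $\alpha\setminus U$. This notion depends on $\alpha$. Note that $\alpha$ itself is $\Gamma$-short if it has at most $N$ crossings.

\begin{lemma}\label{l:key}
Suppose that $\alpha$ has more than $N$ crossings, and that some type $a$ occurs at least three times among $N$ consecutive arcs of $\alpha$. If a curve $\alpha'$ has no arc of type $a$, then there is a $\Gamma$-short curve $c$ with
\[ d(\alpha,c)\le6\,d(\alpha,\alpha'). \]
\end{lemma}

\begin{proof}
Orient $a$, and let $J$ be the component of $\Gamma$ on which it starts. Let $\alpha=\alpha_0,\dots,\alpha_r=\alpha'$ be a geodesic in $C(S)$. Let $X_k\subset J$ be the set of initial points of the arcs of $\alpha_k$ of type $a$. Since $|X_0|\ge3$ and $X_r=\emptyset$, there is a least index $j\ge1$ with $|X_j|\le2$.

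For $k<j$, let $I_k$ be the convex hull of $X_k$ in $J$. By Lemma \ref{l:band}, $\alpha_k\cap I_k=X_k$. Choose a subarc $\sigma^k$ of $\alpha_k$ running through three points of $X_k$ that are consecutive along $\alpha_k$, and put $c_k=c(\sigma^k,I_k)$. We can choose $\sigma^0$ within the given $N$ consecutive arcs, and then $c_0$ is $\Gamma$-short. Put $c_j=\alpha_j$.

We show that $i(c_k,c_{k+1})\le4$ for $k<j$. Let $I$ be the convex hull of $X_k\cup X_{k+1}$. By Lemma \ref{l:band},
\[ \alpha_k\cap I=X_k\quad\text{and}\quad\alpha_{k+1}\cap I=X_{k+1}. \]
After collapsing $I$, the union $\alpha_k\cup\alpha_{k+1}$ is an embedded graph, in which $c_k$ is a closed edge path of length at most two. The same holds for $c_{k+1}$, unless $k+1=j$ and $X_j=\emptyset$, in which case $c_{k+1}$ is disjoint from $c_k$. The bound follows from (I3).

By (I1), $d(c_0,\alpha_j)\le5j$. Therefore $d(\alpha,c_0)\le6j\le6r$.
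\end{proof}

\section{Main theorem and proof -- the finite case}

Let $H\le\Mod(S)$ be finite. By Nielsen realization \cite{Ke,Wo}, we can choose the hyperbolic metric so that $H$ acts by isometries. Let $O=S/H$. A hyperbolic orbifold of this kind has area at least $\pi/21$, so
\[ |H|\le42n. \]
The \emph{special points} of $O$ are its cone points and punctures. Let $\widehat O$ be the underlying closed surface. We call $O$ \emph{triangular} if $\widehat O$ is a sphere with exactly three special points.

We define certain $H$-invariant subsets of $S$, called \emph{walls}.
\begin{itemize}
\item If $\widehat O$ has positive genus, a wall is the preimage of a non-separating simple closed curve that misses the special points.
\item If $\widehat O$ is a sphere, it has at least three special points. Fix two of them, $P$ and $Q$. A wall is the preimage of a simple arc from $P$ to $Q$ that contains no other special point.
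\end{itemize}
In the second case the \emph{vertices} of a wall are the points of $S$ over $P$ and $Q$. The wall has $|H|$ edges, so the valences of its vertices add up to at most $2|H|$.

Put $M=N+2|H|$. Then $M\le22042\,n^2$, so
\begin{equation}\label{e:M}
2M^2\le(200n)^4.
\end{equation}
We call a curve \emph{central} if it has an embedded representative that meets some wall transversally, away from the vertices, in at most $M$ points. The set of central curves is $H$-invariant.

\begin{lemma}\label{l:central}
If $O$ is not triangular, then $\Fix(H)\ne\emptyset$, and each central curve is within $400$ of $\Fix(H)$. If $O$ is triangular, then $\Fix(H)=\emptyset$, and any two central curves are within $400$ of each other.
\end{lemma}

\begin{proof}
Consider a simple closed curve in $\widehat O$ that misses the special points. If it bounds a disc with at most one special point, its lifts to $S$ are trivial or peripheral. Otherwise it represents a hyperbolic element of the orbifold fundamental group, and its lifts form an invariant multicurve.

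Suppose that $O$ is not triangular, and let $c$ meet a wall $W$ in at most $M$ points. In positive genus, $W$ is an invariant multicurve. In genus zero, the boundary of a thin neighborhood of the arc $W/H$ has at least two special points on each side. So it lifts to an invariant multicurve, which $c$ meets at most $2M$ times. In both cases Lemma \ref{l:poly} applies.

Suppose that $O$ is triangular. Every simple closed curve missing the special points bounds a disc with at most one of them. If $H$ preserved a multicurve, the boundary of a thin neighborhood of its geodesic representative would project to such curves, which is impossible.

The arc from $P$ to $Q$ is now unique up to isotopy of $\widehat O$ fixing the special points, and such isotopies lift to $S$. So two central curves have embedded representatives that each meet the same wall $W$ at most $M$ times. The components of $S\setminus W$ are discs and once-punctured discs. In such a component every embedded arc is parallel to a boundary interval. Push the arcs of the first curve close to the boundary, and those of the second curve less close. Then each arc of the first meets each arc of the second at most twice. The intersection number is at most $2M^2$, and Lemma \ref{l:poly} applies by \eqref{e:M}.
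\end{proof}

\begin{lemma}\label{l:walls}
\begin{enumerate}
\item There is a wall whose edges or closed components are geodesic.
\item Let $G\subset S$ be a finite embedded graph that is $H$-invariant, and suppose that $H$ acts freely on $G$. Then some wall misses the vertices of $G$ and crosses each edge of $G$ at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In positive genus, take a shortest closed curve in $O$ that is non-zero in $H_1(\widehat O;\mathbb Z/2)$. It is simple, since otherwise it splits into two shorter loops, one of which is non-zero. In genus zero, take a shortest path from $P$ to $Q$. Here a puncture is first replaced by a small horocyclic neighborhood, and the path is afterwards extended into the cusp. Cone angles are less than $2\pi$, so neither minimizer passes through a cone point in its interior. Hence it is a simple geodesic.

(2) The graph $G/H$ is embedded in $\widehat O$ and misses the special points. Without subdividing its edges, enlarge it to the $1$-skeleton of a cell decomposition that has the special points inside its faces. The dual graph is connected and carries $H_1(\widehat O;\mathbb Z/2)$. In positive genus, take an embedded dual cycle that is non-zero in homology. In genus zero, take an embedded dual path from the face containing $P$ to the face containing $Q$, and extend it to these points. Draw the result so that it avoids the other special points, and take its preimage.
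\end{proof}

For the next two statements, fix a curve $\alpha$ and put $r=\diam(H\cdot\alpha)$. Short curves are taken with respect to $\alpha$.

\begin{lemma}\label{l:dichotomy}
Let $\Gamma$ be the preimage of a segment in $O$ that misses the cone points. Then some $\Gamma$-short curve is central, or some $\Gamma$-short curve is within $6r$ of $\alpha$.
\end{lemma}

\begin{proof}
Suppose that no $\Gamma$-short curve is within $6r$ of $\alpha$. In particular $\alpha$ has more than $N$ crossings. Fix $N$ consecutive arcs of $\alpha$, and call a type \emph{frequent} if it occurs at least three times among them.

By Lemma \ref{l:key}, every $h\alpha$ with $h\in H$ has an arc of every frequent type. Equivalently, every $H$-translate of a frequent type is the type of an arc of $\alpha$. So these translates form an $H$-invariant set $\mathcal A$ of types that have pairwise disjoint representatives.

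We next find a short curve made of arcs of frequent type. The group $H$ freely permutes the $|H|$ components of $\Gamma$. The arcs of $\alpha$ are disjoint and essential in $S\setminus\Gamma$, so the number of their types is at most
\[ E=3|\chi(S\setminus\Gamma)|=3(n+|H|)\le129n. \]
At most $2E$ of our $N$ arcs have a type that is not frequent. They divide the others into at most $2E+1$ runs. Since
\[ 2|H|(2E+1)\le84n(258n+1)\le N, \]
some run contains $2|H|$ consecutive arcs. These have $2|H|+1$ crossings at their ends, three of which lie on one component $J$ of $\Gamma$. Lemma \ref{l:three} gives a $\Gamma$-short curve $c$ that uses at most $2|H|$ arcs, all with types in $\mathcal A$.

It remains to show that $c$ is central. Collapse $\Gamma$ equivariantly to the set $V$ of midpoints of its components. Give $S\setminus V$ an $H$-invariant complete hyperbolic metric of finite area. The geodesic representatives of the types in $\mathcal A$ are pairwise disjoint. Together with $V$ they form an embedded $H$-invariant graph $G\subset S$.

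The group $H$ acts freely on $V$. A non-trivial element that fixes a point of an edge rotates about that point, so it is an involution reversing the edge. Replace each such edge, equivariantly, by two nearby parallel edges which the involution exchanges. Now $H$ acts freely on $G$.

The curve $c$ is isotopic to an embedded curve consisting of at most $2|H|$ strands, each running close to an edge of $G$, joined in small discs around $V$. It meets the wall of Lemma \ref{l:walls}(2) at most $2|H|\le M$ times.
\end{proof}

\begin{proposition}\label{p:near}
The curve $\alpha$ is within $6r+400$ of a central curve.
\end{proposition}

\begin{proof}
Let $W$ be a geodesic wall. Choose a segment $\bar J_0\subset W/H$ that misses the special points, and let $\Gamma_0$ be its preimage. Take $\bar J_0$ so long that, outside $\Gamma_0$, the curve $\alpha$ meets $W$ only at vertices of $W$ and along edges or closed components of $W$ that $\alpha$ contains.

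\begin{claim}
Every $\Gamma_0$-short curve is central.
\end{claim}

Outside the neighborhood $U$ of $\Gamma_0$, such a curve lies in $\alpha$, so it passes through each vertex of $W$ at most once. After a small push, this part meets $W$ only near the vertices, in at most $2|H|$ points altogether. Inside $U$, the curve consists of at most $N$ disjoint chords of discs, and $W$ meets each disc in a single arc. We can arrange that each chord crosses $W$ at most once. The total is at most $M$, which proves the claim.

The crossings of $\alpha$ with $\Gamma_0$ that are single points project to a finite subset of $\bar J_0$. Shrink $\bar J_0$ from one end, discarding one point of this subset at a time, until at most one is left. This gives segments $\bar J_0\supset\dots\supset\bar J_l$ with preimages $\Gamma_0\supset\dots\supset\Gamma_l$. Each step deletes at most $|H|$ crossings. The curve $\alpha$ has at most $|H|$ crossings with $\Gamma_l$, so it is $\Gamma_l$-short.

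Let $k$ be least such that some $\Gamma_k$-short curve $c$ is within $6r$ of $\alpha$. If $k=0$, then $c$ is central and we are done. If $k>0$, Lemma \ref{l:dichotomy} gives a central curve $c'$ that is $\Gamma_{k-1}$-short. By the choice of $k$, the curve $\alpha$ has more than $N$ crossings with $\Gamma_{k-1}$, so it also meets $\Gamma_k$.

Collapse $\Gamma_{k-1}$, so that $\alpha$ becomes an embedded graph. In this graph $c'$ is a closed edge path of length at most $N$. The curve $c$ uses at most $N$ components of $\alpha\setminus\Gamma_k$, each once. The deleted crossings subdivide these into at most $N+|H|$ edges. By (I3), $i(c,c')\le M^2$. Now \eqref{e:M} and Lemma \ref{l:poly} give $d(c,c')\le400$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:formula} for finite $H$ and $3g+p\ge5$]
If $O$ is not triangular, put $F_H=\Fix(H)$. If $O$ is triangular, let $F_H$ consist of one central curve; such a curve exists by Proposition \ref{p:near}. By Lemma \ref{l:central}, every point of $F_H$ has an orbit of diameter at most $400$. So for every curve $\alpha$,
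\[ \diam(H\cdot\alpha)\le2\,d(\alpha,F_H)+400. \]
By Proposition \ref{p:near} and Lemma \ref{l:central}, every curve $z$ satisfies
\[ d(z,F_H)\le6\diam(H\cdot z)+800. \]
Apply this to the curve $z$ of Lemma \ref{l:center}. We get
\[ d(\alpha,F_H)\le\tfrac12\diam(H\cdot\alpha)+6(4\delta+1)+800=\tfrac12\bigl(\diam(H\cdot\alpha)+K\bigr). \qedhere \]
\end{proof}

We also need the following standard description of the centralizer.

\begin{lemma}\label{l:centralizer}
If $O$ is triangular, the centralizer of $H$ is finite. Otherwise it contains a free group of rank two whose non-trivial elements are pseudo-Anosov.
\end{lemma}

\begin{proof}
A triangular orbifold has a unique hyperbolic structure. So in that case $H$ has a unique fixed point in Teichm\"uller space, and the centralizer lies in the finite stabilizer of this point.

Otherwise let $O'$ be $\widehat O$ with the special points removed. It has negative Euler characteristic and is not a thrice-punctured sphere. There are only finitely many homomorphisms $\pi_1(O')\to H$. So the pure mapping classes of $O'$ that preserve the monodromy of the cover, up to conjugation in $H$, form a subgroup of finite index. Each of them has a lift to $S$ that commutes with $H$.

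High powers of two independent pseudo-Anosov elements of this subgroup freely generate a group whose non-trivial elements are pseudo-Anosov. Choose lifts of these two generators that commute with $H$. A non-trivial reduced word in the lifts covers a pseudo-Anosov class. It is therefore pseudo-Anosov, as one sees by pulling back the invariant foliations.
\end{proof}

\section{Main theorem and proof -- the general case}

We return to arbitrary subgroups and to all surfaces with $3g+p\ge4$. The Main Theorem follows by applying the next statement to two points of $C_H^R$.

\begin{theorem}[Main]\label{t:main}
Let $H\le\Mod(S)$, and let $\alpha,\beta$ be curves whose $H$-orbits have finite diameters $r,s$. If
\[ d(\alpha,\beta)>\frac{r+s}{2}+K, \]
then $H$ is finite, and its centralizer contains a free group of rank two whose non-trivial elements are pseudo-Anosov.
\end{theorem}

\begin{proof}
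Let $H$ be any subgroup with bounded orbits. We consider three cases, and prove the remaining cases of Theorem \ref{t:formula} along the way.

\medskip
\textbf{Case 1}: $3g+p\ge5$ and $H$ is finite. If $S/H$ is triangular, then $F_H$ is a single curve, and Theorem \ref{t:formula} gives $d(\alpha,\beta)\le(r+K)/2+(s+K)/2$. So the hypothesis forces $S/H$ to be non-triangular, and Lemma \ref{l:centralizer} applies.

\medskip
\textbf{Case 2}: $3g+p\ge5$ and $H$ is infinite. The group $H$ contains no pseudo-Anosov element. By Ivanov's theorem \cite{Iv}, an infinite subgroup with this property preserves a multicurve, so $\Fix(H)\ne\emptyset$.

Since $\Mod(S)$ is virtually torsion-free, $H$ contains a reducible element of infinite order. A power $f$ of it either acts as a pseudo-Anosov on a proper subsurface $Y$, or is a multitwist, in which case we let $Y$ be the annulus around one of the twisting curves. We may assume that $f$ fixes a boundary curve $\gamma$ of $Y$. We use two properties of the subsurface distance $d_Y$ from \cite{MM1,MM2}. First, $d_Y(x,f^kx)\to\infty$ for each curve $x$ that meets $Y$ essentially. Second, along a path in $C(S)$ whose vertices all meet $Y$ essentially, $d_Y$ grows at most linearly.

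Curves of $\Fix(H)$ have finite orbits, so they miss $Y$ and lie within $1$ of $\gamma$. Since $d(\alpha,f^k\alpha)\le r$ for all $k$, a geodesic from $\alpha$ to $f^k\alpha$ contains a vertex that misses $Y$ when $k$ is large. This vertex is within $1$ of $\gamma$, and $f$ fixes $\gamma$. Hence
\[ r\ge2\,d(\alpha,\gamma)-2. \]
It follows that $2\,d(\alpha,\Fix(H))-4\le r\le2\,d(\alpha,\Fix(H))+1$, which proves Theorem \ref{t:formula} in this case. It also follows that $d(\alpha,\beta)\le(r+s)/2+2$, so the hypothesis of Theorem \ref{t:main} cannot hold.

\medskip
\textbf{Case 3}: $3g+p=4$. Here $\Mod(S)$ acts on the Farey graph through $\mathrm{PSL}_2(\mathbb Z)$, with finite kernel. Let $\bar H$ be the image of $H$. If $\bar H$ is trivial, then $H$ fixes every curve and lies in a finite normal subgroup. Its centralizer has finite index, and both theorems hold.

Otherwise $\bar H$ is non-trivial and has no hyperbolic element. So it has order two or three, or is generated by a parabolic element. Correspondingly it preserves an edge, a triangle or a vertex $\Delta$ of the Farey tessellation. In the first two cases $\Fix(H)=\emptyset$, and $\bar H$ freely permutes the regions into which $\Delta$ divides the plane. In the third case $\Fix(H)=\Delta$. We may then take $\Delta=\infty$, and a path between two rationals separated by an integer passes through that integer or through $\infty$.

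In each case there is $h\in H$ such that every path from $\alpha$ to $h\alpha$ comes within $1$ of $\Delta$. Hence
\[ 2\,d(\alpha,\Delta)-2\le r\le2\,d(\alpha,\Delta)+1. \]
Theorem \ref{t:formula} holds with $F_H$ any vertex of $\Delta$. Also $d(\alpha,\beta)\le(r+s)/2+3$, so the hypothesis of Theorem \ref{t:main} cannot hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
Suppose that the centralizer is infinite. If $3g+p\ge5$, then $S/H$ is not triangular by Lemma \ref{l:centralizer}. If $3g+p=4$, then $\bar H$ is trivial, since elliptic elements of $\mathrm{PSL}_2(\mathbb Z)$ have finite centralizers. In both cases $\Fix(H)$ is non-empty and is preserved by a pseudo-Anosov element. So it is an unbounded subset of $C_H^1$.

Suppose that the centralizer is finite. The upper bound is the Main Theorem. The function $\alpha\mapsto\diam(H\cdot\alpha)$ changes by at most $2$ along an edge. It is unbounded, since otherwise some $C_H^{R'}$ would be all of $C(S)$, contrary to the upper bound. So if $C_H^R\ne\emptyset$, this function takes the value $R-1$ or $R$ at some curve $\alpha$. The orbit $H\cdot\alpha$ lies in $C_H^R$, which gives the lower bound.

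Finally, identify opposite sides of a regular $(4g+2)$-gon, where $g\ge2$. The rotation of order $4g+2$ acts on the resulting closed surface of genus $g$ with triangular quotient. Its centralizer is finite by Lemma \ref{l:centralizer}.
\end{proof}

\section{Applications}

A \emph{circumcenter} of a finite set of curves is a curve that minimizes the largest distance to a point of the set.

\begin{proof}[Proof of Corollary \ref{c:tang}]
Let $v$ be a vertex of a geodesic between $x,y\in\Fix(H)$, and let $h\in H$. We have $d(hv,x)\le d(v,x)+1$, and likewise for $y$. So \eqref{e:four} gives $d(v,hv)\le2\delta+1$. By Theorem \ref{t:formula}, $d(v,\Fix(H))\le(2\delta+1+K)/2\le K$.

Now let $r=\diam(H\cdot\alpha)$, and let $\beta\in\Fix(H)$ be nearest to $\alpha$. By Theorem \ref{t:formula}, the whole orbit of $\alpha$ is within $\rho=(r+K)/2+1$ of $\beta$. So it is also within $\rho$ of any circumcenter $z$. Apply \eqref{e:four} to $z$, $\beta$ and two points of the orbit at distance $r$. This gives $d(z,\beta)\le2\rho+2\delta-r\le2K$.
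\end{proof}

For limiting actions we need to pass from generators to orbits. Hyperbolicity alone does this with a logarithmic loss.

\begin{lemma}\label{l:gen}
Let $H$ be a finite subgroup generated by elements that move $\alpha$ by at most $\rho$. Then
\[ \diam(H\cdot\alpha)\le\rho+8\delta+2+2\delta\lceil\log_2|H|\rceil. \]
\end{lemma}

\begin{proof}
Let $z$ be given by Lemma \ref{l:center}. The distances from $z$ to the points of $H\cdot\alpha$ lie in an interval $[t,t+4\delta+1]$. Put $(x|y)=\frac12(d(x,z)+d(y,z)-d(x,y))$. By \eqref{e:four}, $(x|y)\ge\min\{(x|w),(w|y)\}-\delta$ for all $x,y,w$.

For $h\in H$, join $\alpha$ to $h\alpha$ by a chain in the orbit with at most $|H|$ steps, each of length at most $\rho$. Consecutive points have product at least $t-\rho/2$. Repeated bisection of the chain gives $(\alpha|h\alpha)\ge t-\rho/2-\delta\lceil\log_2|H|\rceil$. The lemma follows, since $d(\alpha,h\alpha)\le2(t+4\delta+1)-2(\alpha|h\alpha)$.
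\end{proof}

Let $G$ be a group and let $f_i\colon G\to\Mod(S_i)$ be homomorphisms, where the surfaces $S_i$ may vary. Suppose that $o_i\in C(S_i)$ and $\lambda_i\to\infty$ satisfy $d(o_i,f_i(x)o_i)=O(\lambda_i)$ for each $x\in G$. Fix a non-principal ultrafilter $\omega$. By uniform hyperbolicity, the ultralimit of the pointed spaces $(C(S_i),o_i,d/\lambda_i)$ is an $\mathbb R$-tree $T$, on which $G$ acts.

\begin{corollary}\label{c:tree}
Let $L\le G$ be a finitely generated subgroup that fixes two distinct points of $T$. Suppose that the groups $H_i=f_i(L)$ are finite and that $\log|H_i|/\lambda_i\to0$. Then for $\omega$-almost every $i$, the centralizer of $H_i$ contains a non-abelian free group of pseudo-Anosov elements. Moreover, the fixed set of $L$ in $T$ consists exactly of the points represented by sequences $\alpha_i\in\Fix(H_i)$.
\end{corollary}

The hypotheses on $H_i$ are automatic if $L$ is finite. The growth condition is also automatic if the surface is fixed.

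\begin{proof}
Let $(\alpha_i)$ represent a point fixed by $L$. Along $\omega$, each generator of $L$ moves $\alpha_i$ by $o(\lambda_i)$. By Lemma \ref{l:gen}, $\diam(H_i\cdot\alpha_i)=o(\lambda_i)$. Two distinct fixed points therefore give curves that satisfy the hypothesis of Theorem \ref{t:main} for $\omega$-almost every $i$. This proves the first statement.

For such $i$ we have $\Fix(H_i)\ne\emptyset$, as in the proof of Corollary \ref{c:sharp}. By Theorem \ref{t:formula}, $d(\alpha_i,\Fix(H_i))=o(\lambda_i)$. Conversely, curves in $\Fix(H_i)$ have orbits of diameter at most one, so their limits are fixed by $L$.
\end{proof}

We have not tried to find the least value of $K$. We also do not know the answer to the following question. A positive answer would extend the Main Theorem to curves that are almost fixed by the generators of a finite group.

\begin{question}
Can the term $2\delta\lceil\log_2|H|\rceil$ in Lemma \ref{l:gen} be replaced by a universal constant?
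\end{question}

\end{document}
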